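\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\sig}{\Sigma}
\newcommand{\n}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Minimal submanifolds and volume bounds]
{Minimal submanifolds and volume bounds in hyperbolic balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $k$-dimensional free boundary minimal submanifold of a geodesic ball in hyperbolic space has at least the volume of the totally geodesic $k$-disk through the center, with equality only for that disk. There is no restriction on the dimension, the codimension, or the radius. This answers a question of J. Zhu, and it implies the sharp hyperbolic isoperimetric inequality for these submanifolds. We prove the bound, with an explicit remainder term, for a class of rotationally symmetric metrics which also includes spherical caps larger than a hemisphere and balls in Gaussian space. The proof compares the submanifold with conformal images of the equatorial hyperplanes.
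\end{abstract}

\maketitle

\section{Introduction}

Let $B_R$ be a closed geodesic ball of radius $R$ in a simply connected space form of dimension $n$, and let $1\leq k<n$. A compact immersed minimal submanifold $\sig^k$ of $B_R$ has {\it free boundary} if $\p\sig$ lies in $\p B_R$ and $\sig$ is orthogonal to $\p B_R$ there. The model is a totally geodesic disk $D^k_R$ through the center, which we call an {\it equatorial disk}. How small can the volume of $\sig$ be? Is it always true that
\begin{equation} \label{eq:main}
      |\sig| \geq |D^k_R| \, ?
\end{equation}
If so, is the disk the only case of equality? In Euclidean and hyperbolic space the monotonicity formula gives (\ref{eq:main}) when $\sig$ passes through the center, but a free boundary submanifold need not come near the center.

The inequality has been established in the following cases:

\vspace{2mm}

$\bullet$
For surfaces in a Euclidean ball it was proved by Fraser and Schoen \cite{FS1} in 2011. They showed that conformal transformations of the ball do not increase the length of $\p\sig$, and then let the transformations degenerate. In \cite{FS2} they obtained this from the first variation formula alone.

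\vspace{2mm}

$\bullet$
For all $k$ in a Euclidean ball it was proved by Brendle \cite{B1} in 2012. He applied the first variation formula to a vector field with a pole at a point of $\p\sig$.

\vspace{2mm}

$\bullet$
For balls contained in a hemisphere Freidin and McGrath proved it when $k=2$ \cite{FM1} and when $k=4$ or $6$ \cite{FM2}, by extending Brendle's construction. The paper \cite{FM1} also treats surfaces in a class of conformally Euclidean balls.

\vspace{2mm}

$\bullet$
For embedded hypersurfaces, in hyperbolic balls as well as in balls contained in a hemisphere, it was proved by Zhu \cite{Z} in 2022. He used a sweepout of the ball which contains $\sig$, and this requires codimension one.

\vspace{2mm}

Zhu observed that it is unclear how the first variation arguments could be adapted to negative curvature, and he raised the question of whether (\ref{eq:main}) holds in every codimension. For hyperbolic balls and codimension at least two we know of no earlier proof, even when $k=2$. One difficulty is that the Euclidean identity $k|\sig|=R|\p\sig|$ becomes the inequality
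\[
      \frac{|\sig|}{|\p\sig|} \leq \frac{|D^k_R|}{|\p D^k_R|}.
\]
Thus in hyperbolic space a sharp lower bound on $|\p\sig|$ does not yield (\ref{eq:main}).

In this paper we prove (\ref{eq:main}) in every hyperbolic ball, for all $k$ and $n$. The submanifolds in question arise from extremal metrics for Steklov type eigenvalue problems \cite{M}, as they do in the Euclidean case \cite{FS2}, and examples other than disks may be found in \cite{M} and \cite{C}.

It is convenient to work on the closed unit ball $B^n\subset\R^n$, with a metric
\begin{equation} \label{eq:metric}
      g=\frac{\delta}{Q(|x|^2)^2},
\end{equation}
where $\delta$ is the Euclidean metric and $Q$ is a smooth positive function on $[0,1]$.

\begin{definition} \label{def:admissible}
The metric (\ref{eq:metric}) is {\em admissible} if $Q$ is convex on $[0,1]$ and $Q(0)+Q'(0)>0$.
\end{definition}

We have the following examples in mind.

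\begin{example} \label{ex:hyperbolic}
Hyperbolic balls. Rescaling the Poincar\'e model shows that the ball of radius $R$ in $\mathbb H^n$ is given by
\[
      Q(t)=\frac{1-\tau^2t}{2\tau}, \qquad \tau=\tanh(R/2).
\]
Since $Q$ is affine and $Q(0)+Q'(0)=Q(1)>0$, the metric is admissible for every $R>0$.
\end{example}

\begin{example} \label{ex:sphere}
Spherical caps. By stereographic projection the ball of radius $R<\pi$ in $S^n$ is given by
\[
      Q(t)=\frac{1+\tau^2t}{2\tau}, \qquad \tau=\tan(R/2).
\]
This is admissible whether or not the cap lies in a hemisphere. A constant $Q$ gives a Euclidean ball, which is admissible as well.
\end{example}

\begin{example} \label{ex:gauss}
Gaussian balls. On the ball of radius $R$ in $\R^n$ consider the metric $e^{-|x|^2/2k}\delta$, whose $k$-dimensional minimal submanifolds are the self-shrinkers of mean curvature flow. After rescaling we have $Q(t)=R^{-1}e^{R^2t/4k}$, and the metric is admissible for every $R>0$.
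\end{example}

Like Fraser and Schoen \cite[Section 3]{FS2}, we test a free boundary submanifold against the conformal group of the ball. They let the group move $\sig$ until it becomes an equatorial disk. We keep $\sig$ fixed and let the group move an equatorial hyperplane until it touches $\sig$. We do this in every direction and for the conformal group of every smaller concentric ball. The free boundary condition forces the contact to occur in the interior of $\sig$, and the volume bound comes from measuring the set of contacts.

Estimating the Jacobian of a normal map at points of contact is a classical technique, due to Heintze and Karcher \cite{HK} and used by Almgren \cite{A} and Brendle \cite{B2} to prove sharp isoperimetric inequalities. A nearest point estimate combined with a Lorentzian quadratic form, like the function $s$ in (\ref{eq:zs}) below, also appears in the recent proof of the Solomon--Yau conjecture for hypersurfaces \cite{O}. The argument of \cite{B2} is sharp only in codimension at most two. What is new here is the choice of the contact map. With this choice the integral over each normal space can be evaluated exactly, and the codimension drops out.

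The paper is organized as follows. In Section \ref{section:contact} we define the contact map, show that it covers almost all of the ball, and estimate its Jacobian. In Section \ref{section:volume} we prove the main result, Theorem \ref{theorem:main}. It says that for any admissible metric the equatorial disks are the unique free boundary minimal submanifolds of least volume, and it bounds the excess volume from below. In Section \ref{section:spaceforms} we specialize to the examples above. We obtain (\ref{eq:main}) and the sharp isoperimetric inequality in hyperbolic balls, along with the corresponding volume bounds in spherical caps and Gaussian balls.

\section{Conformal images of the equator} \label{section:contact}

In this section $g$ is an admissible metric on $B^n$, and $\sig$ is a $k$-dimensional free boundary minimal submanifold of $(B^n,g)$, with $1\leq k<n$. By this we mean a smooth minimal immersion into $B^n$ of a nonempty compact manifold, which maps $\p\sig$ to $\p B^n$ and is orthogonal to $\p B^n$ along $\p\sig$. We do not assume that $\sig$ is embedded, connected or orientable, and $\p\sig$ may be empty. We write $x$ both for a point of $\sig$ and for its position vector.

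All geometric quantities are Euclidean unless they carry the subscript $g$. Thus $dv$ is the Euclidean volume element of $\sig$, and $dv_g=Q(|x|^2)^{-k}dv$. We let $N_x$ be the normal space at $x$, $A$ the second fundamental form, and $H=\tr A$ the mean curvature vector. For $y\in N_x$ we define the symmetric operator $A_y$ on $T_x\sig$ by $\la A_ye,e'\ra=\la A(e,e'),y\ra$. A submanifold is minimal for the metric $e^{2\phi}\delta$ exactly when $H=k(\n\phi)^\perp$, and angles are conformally invariant. Our hypotheses therefore read
\begin{equation} \label{eq:fb}
      H=-2k\,\frac{Q'(|x|^2)}{Q(|x|^2)}\,x^\perp \quad \mbox{on } \sig,
      \qquad\qquad \eta=x \quad \mbox{on } \p\sig,
\end{equation}
where $\eta$ is the outward unit conormal.

For $p\in\R^n$ with $0<|p|<1$ we consider the function
\[
      f_p(x)=\frac{\la x,p\ra}{|x|^2+|p|^2}.
\]
Its zero set is the hyperplane $p^\perp$. Its other regular level sets are the spheres which are centered on the line through $p$ and orthogonal to the sphere $\{|x|=|p|\}$. These are the images of $p^\perp$ under the one parameter group of conformal transformations which preserves the ball $\{|x|\leq|p|\}$ and fixes the points $\pm p$. Thus maximizing $f_p$ on $\sig$ amounts to finding the first of these spheres that touches $\sig$.

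The point $p$ can be recovered from the point of contact and the center of the touching sphere. On the normal bundle of $\sig\setminus\p\sig$, whose points we write as $(x,y)$ with $y\in N_x$, we define
\begin{equation} \label{eq:zs}
      z=x+y, \qquad s=|z|^2-|y|^2=|x|^2+2\la x,y\ra.
\end{equation}
On the open set $U=\{0<s<1\}$ we have $z\neq 0$, and we define the {\it contact map} and the {\it contact set} by
\[
      \Psi(x,y)=\sqrt{s}\,\frac{z}{|z|}, \qquad
      \mathcal C=\{(x,y)\in U \; : \; I-A_y\geq 0\}.
\]

\begin{proposition} \label{prop:cover}
The set $\Psi(\mathcal C)$ contains almost every point of $B^n$.
\end{proposition}

\begin{proof}
We first show that $\sig$ is balanced about the origin. For this we apply the first variation formula to the generators of the conformal group of the ball. In space forms the resulting identity is a form of the Minkowski formula of Wang and Xia \cite{WX}.

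\begin{lemma} \label{lemma:balance}
There is a positive continuous function $\mu$ on $\sig$ such that $\int_\sig \mu\,x\;dv=0$.
\end{lemma}

\begin{proof}
For a vector field $X$ we have
\[
      \int_\sig \dv_\sig(Q^{-k}X)\;dv
      =-\int_\sig Q^{-k}\la H,X\ra\;dv+\int_{\p\sig}Q^{-k}\la X,\eta\ra,
\]
where $Q$ and its derivatives are evaluated at $|x|^2$. By (\ref{eq:fb}) this becomes
\begin{equation} \label{eq:firstvariation}
      \int_\sig Q^{-k}\Big(\dv_\sig X-2k\,\frac{Q'}{Q}\,\la x,X\ra\Big)\;dv
      =\int_{\p\sig}Q^{-k}\la x,X\ra.
\end{equation}
Given $a\in\R^n$, take $X=\frac12(1+|x|^2)a-\la x,a\ra x$. For any unit vector $e$ we have $\la D_eX,e\ra=-\la x,a\ra$, and so
\[
      \dv_\sig X=-k\la x,a\ra, \qquad \la x,X\ra=\tfrac12(1-|x|^2)\la x,a\ra.
\]
The boundary term in (\ref{eq:firstvariation}) vanishes, and we obtain $\int_\sig\mu\la x,a\ra\,dv=0$ with
\[
      \mu=Q^{-k-1}\big(Q+(1-|x|^2)Q'\big).
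\]
The function $Q(t)+(1-t)Q'(t)$ has derivative $(1-t)Q''(t)\geq 0$, and its value at $t=0$ is $Q(0)+Q'(0)>0$. Hence $\mu>0$.
\end{proof}

The vectors $p$ for which $\la x,p\ra$ vanishes identically on $\sig$ form a proper linear subspace of $\R^n$. Let $p$ be a point outside this subspace with $|p|<1$. It suffices to show that $p\in\Psi(\mathcal C)$. By Lemma \ref{lemma:balance} the function $\la x,p\ra$ changes sign on $\sig$, and so the maximum $c$ of $f_p$ on $\sig$ is positive. Along $\p\sig$ we have $\eta=x$ and $|x|=1$, and therefore
\[
      \frac{\p f_p}{\p\eta}=\frac{|p|^2-1}{|p|^2+1}\,f_p.
\]
This is negative wherever $f_p>0$, whereas the outward derivative at a boundary maximum is nonnegative. Consequently the maximum is attained at a point $x_0\in\sig\setminus\p\sig$.

Put $z=p/(2c)$. The inequality $f_p\leq c$ can be rewritten as
\[
      |x-z|^2\geq |z|^2-|p|^2 \qquad \mbox{on } \sig,
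\]
with equality at $x_0$. Thus $\frac12|x-z|^2$ has an interior minimum at $x_0$. Its gradient vanishes there, so $y=z-x_0$ belongs to $N_{x_0}$. Its Hessian there is $I-A_y$, so $I-A_y\geq 0$. The equality at $x_0$ says that $s=|z|^2-|y|^2=|p|^2$, which lies in $(0,1)$. Hence $(x_0,y)\in\mathcal C$. Since $z$ is a positive multiple of $p$, we have $\Psi(x_0,y)=p$.
\end{proof}

We next estimate the Jacobian $J\Psi$ of the contact map with respect to the measure $dy\,dv$ on the normal bundle. Note that by (\ref{eq:zs}),
\begin{equation} \label{eq:xz}
      \la x,z\ra=s-\la x,y\ra=\tfrac12(|x|^2+s)>0 \qquad \mbox{on } U.
\end{equation}

\begin{proposition} \label{prop:jacobian}
At every point of $\mathcal C$ we have
\[
      J\Psi \;\leq\; \frac{s^{(n-2)/2}\,\la x,z\ra}{|z|^n}\,
      \left(\frac{Q(s)}{Q(|x|^2)}\right)^k.
\]
\end{proposition}

\begin{proof}
Since $y$ is normal to $\sig$ we have $\la y,dx\ra=0$, and so $\la y,dy\ra=\la y,dz\ra$. It follows that
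\[
      ds=2\la z,dz\ra-2\la y,dy\ra=2\la x,dz\ra.
\]
Writing $\omega=z/|z|$, we find that $d\Psi=L\circ dz$, where $L$ is the linear map of $\R^n$ given by
\[
      L(e)=\frac{\la x,e\ra}{\sqrt s}\,\omega+\frac{\sqrt s}{|z|}\big(e-\la e,\omega\ra\omega\big).
\]
This map multiplies $\omega$ by $\la x,\omega\ra/\sqrt s$, and it acts on the quotient $\R^n/\R\omega$ as multiplication by $\sqrt s/|z|$. Therefore
\[
      \det L=\frac{\la x,z\ra}{\sqrt s\,|z|}\left(\frac{\sqrt s}{|z|}\right)^{n-1}
      =\frac{s^{(n-2)/2}\,\la x,z\ra}{|z|^n}.
\]
In orthonormal frames for $T_x\sig$ and $N_x$, the differential of $z=x+y$ is block triangular with diagonal blocks $I-A_y$ and $I$. On $\mathcal C$ we thus have
\[
      J\Psi=\det L\cdot\det(I-A_y).
\]

It remains to bound the last factor. Let $t=|x|^2$, so that $2\la x,y\ra=s-t$. Using (\ref{eq:fb}) and the convexity of $Q$, we have
\[
      \frac1k\tr(I-A_y)=1-\frac1k\la H,y\ra
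      =\frac{Q(t)+Q'(t)(s-t)}{Q(t)}\leq\frac{Q(s)}{Q(t)}.
\]
Since $I-A_y\geq 0$, the arithmetic-geometric mean inequality gives $\det(I-A_y)\leq (Q(s)/Q(t))^k$.
\end{proof}

\section{Volumes of minimal submanifolds} \label{section:volume}

In this section we prove the volume bound for admissible metrics. An equatorial disk $D^k$ is the intersection of $B^n$ with a $k$-dimensional linear subspace. It is the fixed point set of an isometry of $g$, and hence is totally geodesic. Its volume is
\begin{equation} \label{eq:disk}
      |D^k|_g=|S^{k-1}|\int_0^1 r^{k-1}Q(r^2)^{-k}\;dr,
\end{equation}
where $|S^0|=2$.

To state the remainder term, we define an angle $\psi(x)\in[0,\pi/2]$ at each point of $\sig$ by
\[
      \tan\psi(x)=\frac{1-|x|^2}{2|x^\perp|} \quad \mbox{if } x^\perp\neq 0,
      \qquad \psi(x)=\frac{\pi}{2} \quad \mbox{if } x^\perp=0,
\]
and we set
\[
      \theta(x)=\frac{\int_{\psi(x)}^{\pi/2}\cos^{k-1}\alpha\;d\alpha}
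                     {\int_{-\pi/2}^{\pi/2}\cos^{k-1}\alpha\;d\alpha}.
\]
Then $\theta\geq 0$, and $\theta(x)=0$ exactly when the position vector is tangent to $\sig$ at $x$.

\begin{theorem} \label{theorem:main}
Let $g$ be an admissible metric on $B^n$, and let $\sig$ be a $k$-dimensional free boundary minimal submanifold of $(B^n,g)$, with $1\leq k<n$. Then
\begin{equation} \label{eq:remainder}
      |\sig|_g \;\geq\; |D^k|_g+\int_\sig\theta\;dv_g.
\end{equation}
In particular $|\sig|_g\geq|D^k|_g$, and equality holds if and only if $\sig$ is an equatorial disk with multiplicity one.
\end{theorem}

\begin{proof}
We give $B^n$ the rotationally invariant measure $w(p)\,dp$ whose radial distribution is that of the volume of $D^k$; that is, we set
\[
      w(p)=|p|^{k-n}\,Q(|p|^2)^{-k}.
\]
By (\ref{eq:disk}),
\begin{equation} \label{eq:total}
      \int_{B^n}w\;dp=\frac{|S^{n-1}|}{|S^{k-1}|}\,|D^k|_g.
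\end{equation}
Proposition \ref{prop:cover} and the area formula give
\[
      \int_{B^n}w\;dp\leq\int_{\mathcal C}(w\circ\Psi)\,J\Psi\;dy\,dv.
\]
Since $|\Psi|^2=s$, we have $w\circ\Psi=s^{(k-n)/2}Q(s)^{-k}$. The factor $Q(s)^{-k}$ cancels the factor $Q(s)^k$ in Proposition \ref{prop:jacobian}, and the remaining factor $Q(|x|^2)^{-k}$ converts $dv$ into $dv_g$. The resulting integrand is positive on all of $U$ by (\ref{eq:xz}), so we may replace $\mathcal C$ by $U$. Letting $U_x=\{y\in N_x : 0<s<1\}$, we obtain
\begin{equation} \label{eq:fibers}
      \int_{B^n}w\;dp\leq\int_\sig F\;dv_g, \qquad
      F(x)=\int_{U_x}\frac{s^{(k-2)/2}\,\la x,z\ra}{|z|^n}\;dy.
\end{equation}

\begin{lemma} \label{lemma:fiber}
At every point $x$ of $\sig\setminus\p\sig$ we have
\[
      F(x)\leq\frac{|S^{n-1}|}{|S^{k-1}|}\,\big(1-\theta(x)\big).
\]
\end{lemma}

\begin{proof}
If $x=0$ then $U_x$ is empty, so we may assume that $x\neq 0$. Let $m=n-k$ be the dimension of $N_x$. We make the change of variables
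\[
      \xi=\frac{y}{\sqrt s}\in N_x.
\]
By (\ref{eq:zs}), the number $r=\sqrt s$ satisfies
\[
      r^2-2r\la x,\xi\ra-|x|^2=0.
\]
For each $\xi$ this quadratic has exactly one positive root, and the root is less than $1$ exactly when the left side is positive at $r=1$. Since $y=r\xi$, the map $y\mapsto\xi$ is a bijection from $U_x$ onto
\[
      E_x=\{\xi\in N_x \; : \; 2\la x^\perp,\xi\ra<1-|x|^2\}.
\]
With $x$ fixed we have $ds=2\la x^\perp,dy\ra$, so the differential of this map is
\[
      e\mapsto s^{-1/2}\Big(e-\frac{\la x^\perp,e\ra}{s}\,y\Big).
\]
By (\ref{eq:xz}) its determinant is
\[
      s^{-m/2}\Big(1-\frac{\la x,y\ra}{s}\Big)=s^{-(m+2)/2}\la x,z\ra>0.
\]
We also have $|z|^2=s+|y|^2=s(1+|\xi|^2)$. Since $(k-2)+(m+2)-n=0$, all the powers of $s$ cancel, and we are left with
\begin{equation} \label{eq:cauchy}
      F(x)=\int_{E_x}\frac{d\xi}{(1+|\xi|^2)^{n/2}}.
\end{equation}

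The integral of the same function over all of $N_x$ is
\begin{align*}
      \int_{\R^m}\frac{d\xi}{(1+|\xi|^2)^{n/2}}
      &=\frac{1}{\Gamma(n/2)}\int_0^\infty\lambda^{n/2-1}e^{-\lambda}
         \Big(\frac{\pi}{\lambda}\Big)^{m/2}d\lambda \\
      &=\frac{\pi^{m/2}\,\Gamma(k/2)}{\Gamma(n/2)}
       =\frac{|S^{n-1}|}{|S^{k-1}|}.
\end{align*}
This proves the lemma when $x^\perp=0$. If $x^\perp\neq 0$, let $\xi_1$ be the component of $\xi$ in the direction of $x^\perp$, so that $E_x=\{\xi_1<\tan\psi(x)\}$. Integrating out the other $m-1$ components leaves a constant multiple of $(1+\xi_1^2)^{-(k+1)/2}d\xi_1$. Under the substitution $\xi_1=\tan\alpha$ this becomes the same multiple of $\cos^{k-1}\alpha\;d\alpha$. Therefore $E_x$ carries the fraction $1-\theta(x)$ of the total integral.
\end{proof}

Combining (\ref{eq:total}), (\ref{eq:fibers}) and Lemma \ref{lemma:fiber}, we have
\[
      |D^k|_g\leq\int_\sig(1-\theta)\;dv_g,
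\]
which is (\ref{eq:remainder}).

Suppose now that $|\sig|_g=|D^k|_g$. Then $\theta=0$ almost everywhere, and so $x^\perp\equiv 0$ by continuity. In the metric induced by $\delta$, the function $\frac12|x|^2$ on $\sig$ therefore has gradient $x$ and Hessian $I$. Its outward derivative on $\p\sig$ is positive, so it attains its minimum at an interior point $o$, and the position vector vanishes at $o$. Along a unit speed geodesic of $\sig$ starting from $o$ we then have $|x|^2=\ell^2$, where $\ell$ is the arclength. Such a geodesic cannot reach $\p\sig$ before $\ell=1$. It is a straight segment in $\R^n$, because its length equals the distance between its endpoints.

It follows that the exponential map at $o$ is defined on the open unit ball of $T_o\sig$, and that its composition with the immersion is the inclusion of this ball in $\R^n$. Its image is an open subset of $\sig$ of $g$-volume $|D^k|_g$, and so it is dense in $\sig$. Hence $\sig$ is connected and is mapped into the equatorial disk $T_o\sig\cap B^n$. The immersion is then a covering of this disk, and so it is a diffeomorphism onto it. The converse is clear.
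\end{proof}

\begin{remark}
The remainder term cannot be multiplied by any constant larger than one. Consider the cap of Example \ref{ex:sphere} with $R>\pi/2$, and let $\sig$ be a great $k$-sphere contained in $\{|x|=1/\tau\}$. Here $x^\perp=x$ and $\tan\psi=(\tau^2-1)/(2\tau)$, so that $\psi=R-\pi/2$. Then
\[
      1-\theta=\frac{\int_0^R\sin^{k-1}r\;dr}{\int_0^\pi\sin^{k-1}r\;dr}
      =\frac{|D^k|_g}{|\sig|_g}<1,
\]
and equality holds in (\ref{eq:remainder}).
\end{remark}

\begin{remark}
The Ricci tensor of (\ref{eq:metric}) differs from $4(n-2)(Q''/Q)\,x\otimes x$ by a multiple of the metric. For $n\geq 3$ the convexity of $Q$ therefore means that at each point the Ricci curvature is largest in the radial direction. The sectional curvature at the origin is $4Q(0)Q'(0)$, so the second condition of Definition \ref{def:admissible} is automatic when that curvature is nonnegative. Some hypothesis on the metric is necessary: a rotationally symmetric ball with a thin neck contains totally geodesic $k$-spheres of arbitrarily small volume.
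\end{remark}

\section{Sharp bounds in space forms} \label{section:spaceforms}

In this section all volumes, gradients and normal projections on a space form refer to its own metric. Applying Theorem \ref{theorem:main} to Example \ref{ex:hyperbolic} answers the question of \cite{Z} for hyperbolic balls.

\begin{theorem} \label{theorem:hyperbolic}
Let $1\leq k<n$ and $R>0$. If $\sig$ is a $k$-dimensional free boundary minimal submanifold of a geodesic ball of radius $R$ in $\mathbb H^n$, then
\[
      |\sig|\geq|D^k_R|=|S^{k-1}|\int_0^R\sinh^{k-1}r\;dr,
\]
with equality if and only if $\sig$ is an equatorial disk with multiplicity one. In particular, a free boundary minimal surface has area at least $2\pi(\cosh R-1)$.
\end{theorem}

In the Euclidean ball the volume bound is equivalent to the sharp isoperimetric inequality for free boundary minimal submanifolds. In a hyperbolic ball Theorem \ref{theorem:hyperbolic} implies both the sharp bound on the boundary volume and the sharp isoperimetric inequality. For embedded hypersurfaces compare \cite{Z}.

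\begin{corollary} \label{corollary:isoperimetric}
Let $\sig$ be as in Theorem \ref{theorem:hyperbolic}, with $k\geq 2$, and let $D^k_\rho$ be the geodesic ball of $\mathbb H^k$ with the same volume as $\sig$. Then
\[
      |\p\sig|\geq|\p D^k_\rho|\geq|\p D^k_R|.
\]
Equality holds in either inequality if and only if $\sig$ is an equatorial disk with multiplicity one.
\end{corollary}

\begin{proof}
We recall the linear isoperimetric inequality, which goes back to Choe and Gulliver \cite{CG}. Let
\[
      \varphi(r)=\frac{|D^k_r|}{|\p D^k_r|}
      =\frac{\int_0^r\sinh^{k-1}u\;du}{\sinh^{k-1}r},
\]
so that $\varphi'=1-(k-1)\varphi\coth r$. For $0<u<r$ we have
\[
      \frac{\sinh^{k-1}u\,\cosh u}{\cosh r}<\sinh^{k-1}u<\tanh r\,\sinh^{k-2}u\,\cosh u.
\]
Integrating in $u$ gives $\frac1k<\varphi\coth r<\frac{1}{k-1}$. In particular $\varphi$ is strictly increasing. If $r$ now denotes the distance to the center of the ball, then
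\[
      \dv_\sig\big(\varphi(r)\n r\big)=1+(k\varphi\coth r-1)\,|(\n r)^\perp|^2\geq 1,
\]
and the first variation formula gives $|\sig|\leq\varphi(R)|\p\sig|$.

By Theorem \ref{theorem:hyperbolic} we have $\rho\geq R$, and therefore
\[
      |\p\sig|\geq\frac{|D^k_\rho|}{\varphi(R)}\geq\frac{|D^k_\rho|}{\varphi(\rho)}
      =|\p D^k_\rho|\geq|\p D^k_R|.
\]
Equality in either of the asserted inequalities forces $\rho=R$, and then $\sig$ is an equatorial disk by Theorem \ref{theorem:hyperbolic}.
\end{proof}

In the sphere, Example \ref{ex:sphere} gives the following. The cases $R\leq\pi/2$ with $k=2$, $4$ or $6$ are the theorems of Freidin and McGrath \cite{FM1}, \cite{FM2}. Here the cap need not be convex, although we do require that it contain $\sig$.

\begin{theorem}
Let $1\leq k<n$ and $0<R<\pi$. If $\sig$ is a $k$-dimensional free boundary minimal submanifold contained in a closed geodesic ball of radius $R$ in $S^n$, then
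\[
      |\sig|\geq|S^{k-1}|\int_0^R\sin^{k-1}r\;dr,
\]
with equality if and only if $\sig$ is an equatorial disk with multiplicity one.
\end{theorem}

A constant $Q$ gives a new proof of Brendle's theorem \cite{B1}, and Example \ref{ex:gauss} gives its Gaussian counterpart.

\begin{corollary}
Let $\sig$ be a compact $k$-dimensional immersed submanifold of the ball of radius $R$ about the origin in $\R^n$. Suppose that $H=-\frac12x^\perp$, and that $\sig$ meets the sphere of radius $R$ orthogonally along $\p\sig$. Then
\[
      \int_\sig e^{-|x|^2/4}\;dv\geq\int_{D^k_R}e^{-|x|^2/4}\;dv,
\]
with equality if and only if $\sig$ is an equatorial disk with multiplicity one.
\end{corollary}

Our proof uses the second fundamental form of $\sig$, and we have carried it out only for smooth immersions. The Euclidean bound also holds for integral varifolds which are stationary under deformations preserving the ball (\cite{FS2} for $k=2$, and \cite{Z} in general). We do not address the corresponding statement here.

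\begin{question}
Does every nonzero integral $k$-varifold in a closed hyperbolic ball $B_R$, stationary under deformations preserving the ball, have mass at least $|D^k_R|$?
\end{question}

\end{document}
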